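\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Closed Form Fundamental Solutions on Quadrics and Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quadrics in $\C^n\times\C^m$ on which the Kohn Laplacian has a fundamental solution in closed form, in the sense of holonomic functions. In every codimension and at every form level, this happens exactly when the absolute values of the Levi eigenvalues are positive integer multiples of a single Euclidean norm. For hypoelliptic hypersurface models we prove more: the kernel is either elementary or satisfies no algebraic differential equation in the totally real variable. We also settle the holonomic problem for all sub-Laplacians on Carnot groups. In particular, Folland's fundamental solution is never holonomic, and so never algebraic, in step three or more.
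\end{abstract}

\maketitle

\section{Introduction}

Much of the analysis of $\Box_b$ rests on the formula of Folland and Stein for its fundamental solution on the Heisenberg group. Similar formulas have been sought for fifty years, on other quadrics and on other nilpotent groups, and few have been found. This article determines where such formulas can exist. We treat 1) quadric hypersurfaces, 2) quadrics of any codimension, and 3) Carnot groups of any step.

To rule out a formula one has to say what a formula is. We use the class of D-finite, or holonomic, functions, which is a standard framework for special functions \cite{Zei90}. It contains the algebraic functions, as well as logarithms, exponentials, Bessel functions and hypergeometric functions of algebraic arguments. It is closed under sums, products and derivatives. By a theorem of Bernstein \cite{Ber71,Ber72}, every nonzero operator with constant coefficients has a holonomic fundamental solution. We show that for $\Box_b$ this property is equivalent to an arithmetic condition on the Levi form.

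Our main tool is an algebraic counterpart of Hadamard's principle that a fundamental solution is singular on the characteristic conoid. The characteristic variety of any fundamental solution contains the complex null bicharacteristics which leave the pole. If the solution is holonomic, these curves must be algebraic, and this decides the question in step two. In higher step we combine it with a trace formula for a quadratic operator pencil. For hypersurfaces we adapt H\"older's proof that the Gamma function satisfies no algebraic differential equation.

The classical closed forms are those of Folland \cite{Fol73} and Folland and Stein \cite{FoSt74} on the Heisenberg group, and of Kaplan \cite{Kap80} on groups of Heisenberg type. Beals, Gaveau and Greiner \cite{BeGaGr96} give an integral formula in step two. Balogh and Tyson \cite{BaTy02} and Bou Dagher and Zegarli\'nski \cite{BDZe21} evaluate it on certain anisotropic Heisenberg groups. On quadrics, Peloso and Ricci \cite{PeRi03} characterize solvability and hypoellipticity of $\Box_b$. Our starting point is the paper of Boggess and Raich \cite{BoRa13}, who find a closed form on one quadric of codimension two in $\C^4$ and reduce several other examples to integrals. They later obtained an integral formula on general quadrics \cite{BoRa22}, and pointwise estimates in several cases \cite{BoRa21,BoRa23}. The existence halves of our theorems follow quickly from these integral formulas. The nonexistence halves are the main content, and we know of no earlier results of this kind for these operators.

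\section{Statement of Results}

Let
\[
M=\{(z,w)\in\C^n\times\C^m;\ \Imm w=\phi(z,z)\},
\]
where $\phi$ is a $\C^m$-valued Hermitian form. We use $(z,t=\Rre w)$ as coordinates on $M$. For $\lambda\in\R^m$, write $\lambda\cdot\phi(z,z')=\langle A^\lambda z,z'\rangle$ and let $\mu_1^\lambda,\dots,\mu_n^\lambda$ be the eigenvalues of $A^\lambda$. We always assume that $M$ is of finite type, that is, $A^\lambda\neq0$ for $\lambda\neq0$. The operator $\Box_b$ is formed with the standard metric of $\C^n$.

\begin{definition}
The quadric $M$ is \emph{commensurable} if there are a Euclidean norm $\|\cdot\|$ on $\R^m$ and positive integers $k_1,\dots,k_n$ such that, up to order,
\[
|\mu_j^\lambda|=k_j\|\lambda\|\qquad\text{for } 1\le j\le n,\ \lambda\in\R^m .
\]
\end{definition}

\subsection{Hypersurface Results.}
Let $m=1$ and $\phi(z,z)=\sum\sigma_j|z_j|^2$. Then $M$ is commensurable when the $\sigma_j$ are nonzero and have rational ratios. On multiples of $d\bar z^L$, the Kohn Laplacian acts as a scalar operator $\Box_{LL}$. Set $\beta=\sum_{j\in L}\sigma_j-\sum_{j\notin L}\sigma_j$ and suppose $|\beta|<\sum|\sigma_j|$. This inequality holds for all $L$ of length $q$ exactly when $\Box_b$ is hypoelliptic on $(0,q)$-forms \cite{PeRi03}. The homogeneous fundamental solution to $\Box_{LL}$ is then
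\begin{equation}\label{NL}
N_L(z,t)=\frac{(n-1)!}{2\pi^{n+1}}\int_\R \prod_{j=1}^n\frac{\sigma_j}{\sinh\sigma_js}\;
\frac{e^{-\beta s}\,ds}{\big(\sum_j\sigma_j\coth(\sigma_js)|z_j|^2-it\big)^n}
\end{equation}
on the set where $\sum|\sigma_j||z_j|^2>0$. If $\sigma_j=0$, both $\sigma_j/\sinh\sigma_js$ and $\sigma_j\coth\sigma_js$ stand for $1/s$.

\begin{theorem}\label{hyper}
Let $M$ and $L$ be as above.
\begin{enumerate}
\item If $M$ is commensurable, then $N_L$ is elementary. Near each point of a dense open set it is a finite sum $a_0+\sum a_i\log b_i$, where $a_i$ and $b_i$ are algebraic functions.
\item Otherwise, there is no nonempty open set on which $N_L$ satisfies an equation
\[
F(z,\bar z,t,N_L,\partial_tN_L,\dots,\partial_t^rN_L)=0
\]
with $F$ a nonzero polynomial.
\end{enumerate}
\end{theorem}

Every elementary function satisfies an equation of this type. So does every function built from D-finite or elliptic functions of one variable by algebraic operations and composition. Thus the kernel in \cite[Theorem 1]{BoRa13} has such an expression exactly when $\sigma_1/\sigma_2$ is rational, and the kernel in \cite[Theorem 2]{BoRa13} has none.

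\subsection{Higher Codimension Results.}
A distribution on an open subset of $\R^d$ is \emph{D-finite} if, for each $i$, it is annihilated by a nonzero operator $\sum_ja_j(x)\partial_{x_i}^j$ whose coefficients are polynomials in $x_1,\dots,x_d$. Holonomic distributions, defined in Section \ref{sec:hol}, are D-finite. For matrices, both terms apply to every entry.

Since $\Box_b$ need not be solvable, we allow an error in its kernel. A \emph{relative fundamental solution} to a system $P$ is a matrix $N$ of distributions, defined on a connected neighborhood of the origin, such that
\[
PN=\delta I-S\qquad\text{and}\qquad PS=0 .
\]
This includes all fundamental solutions, and also the kernel of the complex Green operator, for which $S$ is the Szeg\H o kernel. No growth or homogeneity is required.

\begin{theorem}\label{quadric}
Let $M\subset\C^n\times\C^m$ be a quadric of finite type and let $0\le q\le n$. The following are equivalent for $\Box_b$ on $(0,q)$-forms.
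\begin{enumerate}
\item $M$ is commensurable.
\item There is a holonomic relative fundamental solution on all of $M$.
\item Some relative fundamental solution is D-finite on some nonempty open set.
\end{enumerate}
In this case the kernel of the complex Green operator is holonomic, and for $z\ne0$ it is the integral of a rational function over $[0,1]\times S^{m-1}$.
\end{theorem}

Note that the answer does not depend on $q$. The three canonical quadrics in $\C^4$ have $\phi(z,z)$ equal to
\[
(|z_1|^2,|z_2|^2),\qquad (2\Rre z_1\bar z_2,\ |z_1|^2-|z_2|^2),\qquad (2|z_1|^2,\ 2\Rre z_1\bar z_2).
\]
The second is commensurable, and it is the one for which \cite{BoRa13} finds a closed form. The other two have a degenerate directional Levi form. They have no D-finite relative fundamental solution at any form level, for any Hermitian inner product on $\C^2$.

Commensurable quadrics need not be assembled from quadrics of Heisenberg type. Let $n$ be even and let $A^\lambda=2\sum_1^3\lambda_iS_i$, where the $S_i$ are the spin matrices of the irreducible representation of $SU(2)$ on $\C^n$. The eigenvalues are $\pm|\lambda|,\pm3|\lambda|,\dots,\pm(n-1)|\lambda|$, so this quadric of codimension three is commensurable.

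\subsection{Carnot Group Results.}
Let $G$ be a nonabelian Carnot group with stratified Lie algebra $\g=V_1\oplus V_2\oplus\cdots$. Fix an inner product on $V_1$, and let $\LL=-\sum X_j^2$, where the left invariant fields $X_j$ form an orthonormal basis of $V_1$. Let $\Gamma$ be Folland's homogeneous fundamental solution to $\LL$ \cite{Fol75}. For $\lambda\in V_2^*$, define a skew operator on $V_1$ by $\langle J^\lambda x,x'\rangle=\lambda([x,x'])$. We call $G$ \emph{commensurable} if it has step two and the eigenvalues of $J^\lambda$ are $\pm ik_j\|\lambda\|$, for fixed positive integers $k_j$ and a Euclidean norm on $V_2^*$.

\begin{theorem}\label{carnot}
The following are equivalent for a nonabelian Carnot group $G$ of any step.
\begin{enumerate}
\item $G$ is commensurable.
\item $\Gamma$ is holonomic.
\item Some relative fundamental solution to $\LL$ is D-finite on some nonempty open set.
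\end{enumerate}
In particular, if the step is at least three, then $\Gamma$ is not algebraic on any nonempty open set.
\end{theorem}

D-finite functions are not closed under division; $1/\log x$ is an example. Theorem \ref{hyper} therefore excludes more formulas than Theorems \ref{quadric} and \ref{carnot} do, and we do not prove its stronger conclusion beyond hypersurfaces.

The paper is organized as follows. Section \ref{sec:quad} collects the formulas we need for $\Box_b$ and for heat kernels. Section \ref{sec:hol} studies the characteristic variety of a fundamental solution. Section \ref{sec:pencil} treats the operator pencil which arises in step three. The three theorems are proved in Section \ref{sec:proofs}.

\section{Quadric Submanifolds and $\Box_b$}\label{sec:quad}

\subsection{Lie Group Structure.}
The product
\[
(z,t)(z',t')=(z+z',\,t+t'+2\Imm\phi(z,z'))
\]
makes $M$ a Carnot group of step two with $V_1=\C^n$ and $V_2=\R^m$. The real operator $J^\lambda$ has eigenvalues $\pm4i\mu_j^\lambda$, so our two definitions of commensurability agree. The CR structure is given by the left invariant fields
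\[
\bar Z_j=\tfrac12(X_j+iY_j)=\partial_{\bar z_j}-i\phi(z,e_j)\cdot\partial_t .
\]

\subsection{$\Box_b$ Calculations.}
Let $\varepsilon_j$ be exterior multiplication by $d\bar z_j$ and let $\iota_j$ be its adjoint. Then $\bar\partial_b=\sum\varepsilon_j\bar Z_j$ and $\bar\partial_b^*=-\sum\iota_jZ_j$. As in \cite{PeRi03},
\begin{equation}\label{box}
\Box_b=-\frac14\sum_{j=1}^n(X_j^2+Y_j^2)+B^{-i\partial_t},\qquad
B^\lambda=\sum_{j,k}A^\lambda_{jk}(\varepsilon_j\iota_k-\iota_k\varepsilon_j).
\end{equation}
On $(0,q)$-forms, $B^\lambda$ is Hermitian with eigenvalues $\sum_{j\in L}\mu_j^\lambda-\sum_{j\notin L}\mu_j^\lambda$, $|L|=q$. The last term in \eqref{box} has order one, so the principal symbol of $\Box_b$ is scalar.

\subsection{The Integral Formula.}
Write $\hat u(z,\lambda)=\int u(z,t)e^{-i\lambda\cdot t}dt$. By Mehler's formula, the heat kernel of $\Box_b$ satisfies
\begin{equation}\label{mehler}
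\hat H_s(z,\lambda)=\pi^{-n}\det\Big(\frac{A^\lambda}{\sinh sA^\lambda}\Big)e^{-sB^\lambda}
e^{-\langle A^\lambda\coth(sA^\lambda)z,z\rangle}.
\end{equation}
The Szeg\H o kernel is $S=H_\infty$. The complex Green operator has kernel $N=\int_0^\infty(H_s-S)\,ds$, and $\Box_bN=\delta I-S$. Put $\lambda=\rho\omega$ with $\omega\in S^{m-1}$, replace $s$ by $s/\rho$, and integrate in $\rho$. This gives
\begin{equation}\label{Nint}
N(z,t)=\frac{(n+m-2)!}{\pi^n(2\pi)^m}\int_{S^{m-1}}\int_0^\infty\big(\Phi(s,\omega)-\Phi(\infty,\omega)\big)\,ds\,d\omega,
\end{equation}
where
\[
\Phi(s,\omega)=\det\Big(\frac{A^\omega}{\sinh sA^\omega}\Big)
\frac{e^{-sB^\omega}}{\big(\langle A^\omega\coth(sA^\omega)z,z\rangle-i\omega\cdot t\big)^{n+m-1}} .
\]
This is \cite[Theorem 2.3]{BoRa22} in our conventions. We use it only for commensurable quadrics with $z\neq0$, and in the setting of \eqref{NL}. In both cases the integrand is bounded and decays exponentially in $s$. To obtain \eqref{NL}, replace $s$ by $-s$ in the term $\omega=-1$.

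\subsection{Heat Kernels on Carnot Groups.}
On a nonabelian Carnot group we use exponential coordinates, and $H_s$ denotes the heat kernel of $\LL$. It is a nonnegative Schwartz function, and it is the $L^1$-normalized dilate of $H_1$ by the factor $\sqrt s$. The function $\Gamma=\int_0^\infty H_s\,ds$ is locally integrable, smooth off the origin, and homogeneous of negative degree \cite{Fol75,FoSt82}. Integrating $H_s$ over a graded ideal contained in $[\g,\g]$ gives the heat kernel of the quotient. In step two \cite{Cyg79},
\begin{equation}\label{cygan}
\hat H_s(x,\lambda)=(4\pi)^{-\frac12\dim V_1}\det\Big(\frac{|J^\lambda|}{\sinh s|J^\lambda|}\Big)^{1/2}
e^{-\frac14\langle|J^\lambda|\coth(s|J^\lambda|)x,x\rangle}.
\end{equation}

\section{Holonomic Distributions}\label{sec:hol}

\subsection{The Weyl Algebra.}
Let $\D$ be the algebra of differential operators on $\R^d$ with complex polynomial coefficients. For $Q\in\D$, let $\sigma(Q)(x,\xi)$ be the principal symbol, with $\sigma(\partial_{x_i})=\xi_i$. Let $\D_k$ be the span of the $x^\alpha\partial^\gamma$ with $|\alpha|+|\gamma|\le k$. A finitely generated $\D$-module $\M$ is \emph{holonomic} if $\dim\D_kv=O(k^d)$ for each $v\in\M$. A distribution $u$ is holonomic if $\D u$ is.

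A holonomic distribution is D-finite, because $\D_k$ contains at least $ck^{d+1}$ monomials $x^\alpha\partial_{x_i}^j$. The definition also shows that holonomicity is preserved by partial Fourier transforms of tempered distributions, and by polynomial changes of variables with polynomial inverse.

Each finitely generated module has a characteristic variety $\Char\M\subset\C^{2d}$. We use the following facts. For (D1)--(D3), see \cite{Ber72} and \cite{Bjo79}.
\begin{itemize}
\item[(D1)] $\Char(\D v)$ is the common zero set of the $\sigma(Q)$ with $Qv=0$. If $\M'\subset\M$, then $\Char\M=\Char\M'\cup\Char(\M/\M')$.
\item[(D2)] $\M$ is holonomic if and only if $\dim\Char\M\le d$.
\item[(D3)] If $\M$ is holonomic, then so is $\M[1/f]$ for a nonzero polynomial $f$. Also, $\M/\partial_{x_d}\M$ is holonomic in the variables $x_1,\dots,x_{d-1}$.
\item[(D4)] The ideal of all polynomials which vanish on $\Char\M$ is closed under the Poisson bracket (Sato, Kawai and Kashiwara; Gabber \cite{Gab81}).
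\end{itemize}

For the rest of this section, $d\geq 2$ and $X_1,X_2,\dots$ are finitely many real polynomial vector fields which satisfy H\"ormander's bracket condition. We set
\[
p=\sum_j\sigma(X_j)^2 .
\]
Let $P$ be a square matrix over $\D$ of order two with principal symbol $pI$. Up to constant factors, both $\Box_b$ and $\LL$ are of this form. Let $N$ be a relative fundamental solution to $P$ on $U$, so that
\begin{equation}\label{rel}
P^2N=P\delta .
\end{equation}
Let $\M$ be the module of distributions on $U\setminus\{0\}$ generated by the entries of $N$. There we have $P^2N=0$. Hence $p^2$ annihilates the graded module of $\M$, for the order filtration defined by these generators, and
\begin{equation}\label{charp}
\Char\M\subset\{p=0\}.
\end{equation}

\subsection{Unique Continuation.}
We first show that a formula on a small open set has global consequences.

\begin{lemma}\label{global}
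If $N$ is D-finite on a nonempty open subset of $U$, then $\M$ is holonomic and $N$ is holonomic on $U$.
\end{lemma}

\begin{proof}
Let $v\in\M$. By \eqref{charp}, (D1) and the Nullstellensatz, $Qv=0$ for some $Q\in\D$ whose symbol is a power of $p$. Every $\sigma(X_j)$ vanishes on the real characteristic set of $Q$. For an operator with analytic coefficients and this property, Bony's extension of Holmgren's theorem says that a solution on a connected open set which vanishes near one point vanishes identically (\cite{Bon69}, \cite[Section 8.6]{Hor90}). So an element of $\M$ which vanishes on a nonempty open set is zero.

It follows that the D-finite equations hold on all of $U\setminus\{0\}$, and that $\M$ has no torsion over $\C[x]$. Therefore $\C(x)\otimes\M$ is spanned by finitely many $e_1,\dots,e_r\in\M$, among which we include the entries of $N$. Choose a polynomial $f\ne0$ with $f\partial_{x_i}e_j\in\sum_l\C[x]e_l$ for all $i$ and $j$. By induction on $k$,
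\[
f^k\D_ke_j\subset\Big\{\sum_lg_le_l;\ \deg g_l\le Ck\Big\}.
\]
Multiplication by $f^k$ is injective, so $\M$ is holonomic. The distributions supported at the origin form the holonomic module $\D\delta$. By (D1) and (D2), $N$ is holonomic on $U$.
\end{proof}

\subsection{Null Bicharacteristics.}
Let $\Sigma=\{(0,\xi);\ \xi\in\C^d,\ p(0,\xi)=0\}$.

\begin{prop}\label{conoid}
$\Char\M$ contains every complex integral curve of the Hamilton field of $p$ which starts on $\Sigma$.
\end{prop}

\begin{proof}
Suppose that $(0,\xi_0)\in\Sigma$ is not in $\Char\M$. Regard $N$ as one element of a direct sum of copies of $\M$. By (D1), there is a scalar operator $Q$ with $\sigma(Q)(0,\xi_0)\neq0$ and $QN=0$ off the origin. Thus
\[
QN=R(\partial)\delta
\]
for a matrix $R$ of polynomials.

The module $\D/\D Q$ has characteristic variety $\{\sigma(Q)=0\}$. Apply (D1) in the same way to the classes of the entries of $P^2$ in this module. We obtain a scalar operator $C$ and a matrix $C'$ over $\D$ with
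\[
CP^2=C'Q,\qquad \sigma(C)(0,\xi_0)\ne0 .
\]
The principal symbol of $C'$ is then $c'I$, where $c'\sigma(Q)=\sigma(C)p^2$. None of $\sigma(C)$, $\sigma(Q)$ and $p$ vanishes identically on $x=0$, so neither does $c'$. By \eqref{rel},
\[
CP\delta=CP^2N=C'R(\partial)\delta .
\]
The left side is nonzero, so $R\neq0$. Let $R_*$ be the homogeneous part of $R$ of highest degree. Comparing the highest derivatives of $\delta$ on the two sides, we find $\sigma(C)pI=c'R_*$ on $x=0$. Multiply by $\sigma(Q)$ and cancel $\sigma(C)p$ to get
\[
\sigma(Q)(0,\xi)\,I=p(0,\xi)R_*(\xi).
\]
This is impossible at $\xi_0$. Hence $\Sigma\subset\Char\M$.

By \eqref{charp} and (D4), the Hamilton field of $p$ preserves the ideal of $\Char\M$. Along an integral curve which starts in $\Char\M$, each element of this ideal therefore has zero Taylor series. The curve stays in $\Char\M$.
\end{proof}

\section{The Operator Pencil}\label{sec:pencil}

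In this section $G$ is a Carnot group of step three with the following properties:
\begin{equation}\label{star}
\begin{gathered}
\dim V_3=1,\qquad\text{no nonzero element of $V_2$ commutes with $V_1$},\\
\ad Y:V_1\to V_2\ \text{ is onto for each nonzero } Y\in V_1 .
\end{gathered}
\end{equation}
We show that $\Gamma$ is not holonomic, by finding infinitely many poles in a partial Fourier transform. Such poles are the nonlinear eigenvalues of Pham The Lai and Robert \cite{PhRo80}. The idea of detecting them by linearization and Lidskii's theorem comes from Chanillo, Helffer and Laptev \cite{ChHeLa04} and Helffer, Robert and Wang \cite{HeRoWa05}. Here the required trace is computed from the heat kernel of $G$.

\subsection{The Transformed Operator.}
Let $m=\dim V_2$, let $K=\{Y\in V_1;\ [Y,V_2]=0\}$, and let $E$ be the orthogonal complement of $K$ in $V_1$. By \eqref{star}, the bracket $E\times V_2\to V_3$ is a perfect pairing, so $\dim E=m$. Since $\ad Y$ is onto and annihilates $Y$, we have $m<\dim V_1$. Hence $k=\dim K\ge1$.

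By the Jacobi identity, $[K,K]$ commutes with $V_1$, so $[K,K]=0$. Thus $\fa=K\oplus V_2\oplus V_3$ is an abelian ideal. For nonzero $y\in K$, the map $\ad y:E\to V_2$ is onto, and so it is bijective.

Write points of $G$ as $\exp(a)\exp(x)$ with $a\in\fa$ and $x\in E$. Let $\ell=(\eta,\lambda,\nu)\in K^*\oplus V_2^*\oplus V_3^*$, with $\nu\neq0$ throughout. On functions $e^{i\ell(a)}u(x)$, a left invariant field $y\in K$ acts as multiplication by $i\ell(e^{\ad x}y)$. In orthonormal coordinates on $E$ and $K$, $\LL$ acts on $u$ as
\[
L_\ell=-\sum_{j=1}^m(\partial_{x_j}+i\alpha_j(x))^2+\sum_{j=1}^k(\eta_j+W_j(x))^2 .
\]
Here the $\alpha_j$ are real polynomials independent of $\eta$, and
\[
y\cdot W(x)=\lambda([x,y])+\tfrac12\nu([x,[x,y]]),\qquad y\in K .
\]
The operator $L_\ell$ is nonnegative and essentially self-adjoint on $C_c^\infty(E)$. It is the image of $\LL$ in a unitary representation induced from $\exp\fa$, so $e^{-sL_\ell}$ has the kernel
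\begin{equation}\label{hs}
h_s(x,x')=\int_\fa H_s\big(\exp(-x')\exp(a)\exp(x)\big)e^{-i\ell(a)}\,da .
\end{equation}

Define an isomorphism $\Xi:E\to V_2^*$ by $\Xi x=\nu\circ\ad x$. The bilinear form $(\Xi x)([x',y])$ on $E$ is symmetric by the Jacobi identity. Its matrix $Q_y$ is the Hessian of $y\cdot W$. It is linear in $y$, and it is invertible for $y\ne0$. Set
\[
\gamma(y)=(2\pi)^{m/2}|\det Q_y|^{-1/2}e^{-\frac{i\pi}4\sgn Q_y}.
\]

\begin{lemma}\label{heattrace}
Fix $\lambda$ and $\nu$, and let $\Theta(s,\eta)=\tr e^{-sL_\ell}$. Then $\Theta(s,\eta)=\int_Ke^{-iy\cdot\eta}\theta(s,y)\,dy$ for a function $\theta$ such that, for all integers $j,r\geq0$ and $y\neq0$,
\begin{gather}
|\partial_{\eta_1}^j\Theta(s,\eta)|\le Cs^{(j-3m)/2}(1+s)^{-r},\label{T1}\\
|\theta(s,y)|\le C|y|^{-m/2}s^{-(m+k)/2}(1+|y|^2/s)^{-r},\label{T2}\\
\lim_{\eps\to0^+}\eps^{k+3m/2}\theta(\eps^2s,\eps y)=\gamma(y)(4\pi s)^{-(m+k)/2}e^{-|y|^2/4s}.\label{T3}
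\end{gather}
The constants are independent of $\eta$ and locally uniform in $(\lambda,\nu)$.
\end{lemma}

\begin{proof}
Restrict $H_1$ to $\fa$ and take the Fourier transform in $V_2\oplus V_3$. Call the resulting Schwartz function $\psi(y,\lambda,\nu)$. The quotient by $V_2\oplus V_3$ is Euclidean, so $\psi(y,0,0)=(4\pi)^{-(m+k)/2}e^{-|y|^2/4}$.

The trace of a positive operator with continuous kernel is the integral over the diagonal. Put $x'=x$ in \eqref{hs}, replace $a$ by $e^{\ad x}a$, and use the homogeneity of $H_s$. We obtain the stated formula with
\[
\theta(s,y)=s^{-(m+k)/2}\int_Ee^{-iy\cdot W(x)}\,\psi\big(y/\sqrt s,\ s(\lambda+\Xi x),\ s^{3/2}\nu\big)\,dx .
\]
Taking absolute values inside the integrals proves \eqref{T1}.

The point $x_0=-\Xi^{-1}\lambda$ is critical for every $y\cdot W$. Write $\psi(y,\Xi x,\nu)=\int e^{ix\cdot\xi}\tilde\psi(y,\xi,\nu)\,d\xi$, with $\Xi$ held fixed; then $\tilde\psi$ is a Schwartz function. Translate $x$ by $x_0$ and evaluate the Fresnel integral to get
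\[
\theta(s,y)=s^{-(m+k)/2}e^{-iy\cdot W(x_0)}\gamma(y)\int e^{\frac i2s^2\langle Q_y^{-1}\xi,\xi\rangle}\,
\tilde\psi(y/\sqrt s,\xi,s^{3/2}\nu)\,d\xi .
\]
This gives \eqref{T2}, and \eqref{T3} follows by dominated convergence.
\end{proof}

\subsection{Poles of the Inverse.}
Fix $\eta'=(\eta_2,\dots,\eta_k)$, $\lambda$ and $\nu$. Write $\zeta=\eta_1$ and
\[
P(\zeta)=L_\ell=P(0)+2\zeta W_1+\zeta^2 .
\]

\begin{prop}\label{poles}
$P(\zeta)^{-1}$ extends meromorphically to $\C$ and has infinitely many poles.
\end{prop}

\begin{proof}
Fix an integer $\varrho>3m$. Let $\zeta$ be real. By \eqref{T1}, the $j$th eigenvalue of $P(\zeta)$ is at least $cj^{2/(3m)}$ with $c>0$. Hence $P(\zeta)^{-1/2}$ lies in the Schatten class $\mathcal S_\varrho$. The form of $L_\ell$ also gives
\begin{equation}\label{relbd}
\|P'(\zeta)u\|=2\|(\zeta+W_1)u\|\le2\|P(\zeta)^{1/2}u\| .
\end{equation}

\emph{Step 1: linearization.} The operators $C=P(0)^{-1/2}$ and $C_1=2W_1P(0)^{-1}$ lie in $\mathcal S_\varrho$. For $\zeta\in\C$, put
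\[
F(\zeta)=P(\zeta)P(0)^{-1}=I+\zeta C_1+\zeta^2C^2,\qquad
\mathcal A=\begin{pmatrix}-C_1&-C\\ C&0\end{pmatrix}.
\]
Then
\[
I-\zeta\mathcal A=\begin{pmatrix}I&\zeta C\\0&I\end{pmatrix}
\begin{pmatrix}F(\zeta)&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-\zeta C&I\end{pmatrix}.
\]
So $P(\zeta)^{-1}$ is meromorphic. Its poles $\zeta_j$ are the reciprocals of the nonzero eigenvalues of the compact operator $\mathcal A$, and none is real. We list them with algebraic multiplicity. For real $\zeta$,
\begin{equation}\label{lidskii}
-\tr\partial_\zeta^{2\varrho-1}(F'F^{-1})=(2\varrho-1)!\,\tr\big(\mathcal A(I-\zeta\mathcal A)^{-1}\big)^{2\varrho}
=(2\varrho-1)!\sum_j(\zeta_j-\zeta)^{-2\varrho}.
\end{equation}
Indeed, if $C$ and $C_1$ have finite rank, the first two expressions both equal $-\partial_\zeta^{2\varrho}\log\det F$. Both are continuous in $(C,C_1)\in\mathcal S_\varrho\times\mathcal S_\varrho$ by H\"older's inequality, which gives the first equality in general. The second is Lidskii's theorem \cite{Sim05}. Note that $F'F^{-1}=P'P^{-1}$.

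\emph{Step 2: comparison with the heat trace.} We claim that \eqref{lidskii} equals
\[
R(\zeta)=\int_0^\infty\partial_\zeta^{2\varrho}\Theta(s,\zeta,\eta')\,\frac{ds}s .
\]
By \eqref{T1}, this integral converges absolutely and uniformly in $\zeta$. For $\mu\ge0$, let $G_\mu=(P(\zeta)+\mu)^{-1}$ and consider
\[
\int_0^\infty e^{-s\mu}\,\partial_\zeta^{2\varrho}\Theta\,\frac{ds}s
\qquad\text{and}\qquad-\tr\partial_\zeta^{2\varrho-1}(P'G_\mu).
\]
Applying $(-\partial_\mu)^\varrho$ to either one gives $(\varrho-1)!\,\partial_\zeta^{2\varrho}\tr G_\mu^\varrho$. Their difference is therefore a polynomial in $\mu$. The first tends to zero as $\mu\to\infty$. The second is a sum of traces of products of at least $\varrho$ factors, each equal to $P'G_\mu$ or $G_\mu$. By \eqref{relbd}, these factors tend to zero in $\mathcal S_\varrho$. The polynomial is thus zero, and the claim is the case $\mu=0$.

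\emph{Step 3: the Fourier transform of $R$.} For $\tau>0$, set
\[
T(\tau)=\int_0^\infty\int_{\R^{k-1}}\theta(s,\tau,y')e^{-iy'\cdot\eta'}\,dy'\,\frac{ds}s ,
\]
where the inner integral is absent if $k=1$. By \eqref{T1}, \eqref{T2} and Fubini's theorem, the inverse Fourier transform of $R$ equals $(-i\tau)^{2\varrho}T(\tau)$ on $\tau>0$. Replace $s$ by $\tau^2s$ and $y'$ by $\tau y'$. Then \eqref{T2}, \eqref{T3} and dominated convergence give
\[
\lim_{\tau\to0^+}\tau^{1+3m/2}\,T(\tau)=\int_0^\infty\int_{\R^{k-1}}\gamma(1,y')\,
\frac{e^{-(1+|y'|^2)/4s}}{(4\pi s)^{(m+k)/2}}\,dy'\,\frac{ds}s .
\]
The signature of $Q_{(1,y')}$ does not depend on $y'$. The integrand has constant argument, so the limit is nonzero.

If there were finitely many poles, the sum in \eqref{lidskii} would be finite. Its inverse Fourier transform would be $O(\tau^{2\varrho-1})$ as $\tau\to0^+$, and so $T(\tau)=O(1/\tau)$. This contradicts the limit above.
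\end{proof}

\begin{prop}\label{step3}
If $G$ satisfies \eqref{star}, then $\Gamma$ is not holonomic.
\end{prop}

\begin{proof}
Suppose that it is. Then $\Gamma(\exp(-x')\exp(a)\exp(x))$ is holonomic in $(x,x',a)$, since it comes from $\Gamma\otimes1$ by a polynomial change of variables with polynomial inverse. Its Fourier transform $\mathcal G(x,x',\ell)$ in $a$ is holonomic as well. Hence
\begin{equation}\label{ode}
\sum_{j=0}^ra_j(x,x',\ell)\,\partial_{\eta_1}^j\mathcal G=0
\end{equation}
for polynomials $a_j$ with $a_r\neq0$.

Integrate \eqref{hs} in $s$, using $\|e^{-sL_\ell}\|\le\min(1,\Theta)$ and \eqref{T1}. We see that for $\nu\ne0$, $\mathcal G(\cdot,\cdot,\ell)$ is the kernel of $L_\ell^{-1}$, and that it depends continuously on $\ell$ as a distribution. We may therefore fix $\eta'$, $\lambda$ and $\nu\neq0$ in \eqref{ode} so that $a_r(x,x',\zeta)$ is still a nonzero polynomial. By analytic continuation, the equation holds for complex $\zeta$.

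Let $\zeta_0$ be a pole of $P(\zeta)^{-1}$, and let $e(x,x')\neq0$ be the kernel of the leading Laurent coefficient. It is annihilated by $P(\zeta_0)$ in $x$ and by the transpose of $P(\zeta_0)$ in $x'$. The sum of these two operators is elliptic, so $e$ is real analytic on $E\times E$. The most singular term of \eqref{ode} at $\zeta_0$ gives $a_r(x,x',\zeta_0)e(x,x')=0$. Thus $a_r(\cdot,\cdot,\zeta_0)$ vanishes identically. Only finitely many $\zeta_0$ have this property, contrary to Proposition \ref{poles}.
\end{proof}

\section{Classification of $N$}\label{sec:proofs}

\subsection{Reductions for Step Two.}
The next two lemmas apply to quadrics and to sub-Laplacians alike.

\begin{lemma}\label{necessary}
Let $G$ be a Carnot group of step two. Let $P$ be as in Section \ref{sec:hol}, with the $X_j$ an orthonormal basis of $V_1$. If a relative fundamental solution to $P$ is D-finite on a nonempty open set, then $G$ is commensurable.
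\end{lemma}

\begin{proof}
If $\dim V_1=2$, then $G$ is the three-dimensional Heisenberg group, which is commensurable. Assume $\dim V_1\ge3$. The complex cone $\mathcal C=\{\xi;\ \sum\xi_j^2=0\}$ is then irreducible and lies in no hyperplane.

Use coordinates $(x,t)\in V_1\oplus V_2$ with dual variables $(\xi,\lambda)$, and let $d=\dim G$. We have $p=\sum h_j^2$ with $h=\xi+\frac12J^\lambda x$. Thus $\Sigma=\mathcal C\times(V_2^*\otimes\C)$, which is irreducible of dimension $d-1$. Hamilton's equations for $p/2$ give $\dot x=h$, $\dot h=J^\lambda h$ and $\dot\lambda=0$. The curve which starts at $(\xi,\lambda)\in\Sigma$ satisfies
\begin{equation}\label{flow}
h(s)=e^{sJ^\lambda}\xi,\qquad x(s)=\int_0^se^{s'J^\lambda}\xi\,ds',\qquad h(s)-J^\lambda x(s)=\xi .
\end{equation}

Let $\Lambda$ be the Zariski closure of the union of these curves. By Lemma \ref{global}, Proposition \ref{conoid} and (D2), $\dim\Lambda\le d$. The polynomial map $(h-J^\lambda x,\lambda)$ sends $\Lambda$ to $\Sigma$, and it sends each curve to its starting point. Its fibers have dimension at most one outside a proper algebraic subset $\Sigma'$ of $\Sigma$. So on a curve which starts outside $\Sigma'$, any two polynomial functions are algebraically dependent.

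Choose a ball of real $\lambda\ne0$ for which $\mathcal C\times\{\lambda\}\not\subset\Sigma'$. For each such $\lambda$ there is $\xi\in\mathcal C$, with $(\xi,\lambda)\notin\Sigma'$, which has a nonzero component in every eigenspace of $J^\lambda$. By \eqref{flow}, $e^{i\mu s}$ is a linear function of $h(s)$ for each eigenvalue $i\mu$. If $J^\lambda$ has a kernel, then $s$ is a linear function of $x(s)$.

For real $\mu,\mu'\ne0$, the functions $s$ and $e^{i\mu s}$ are algebraically independent, and $e^{i\mu s}$ and $e^{i\mu's}$ are dependent only if $\mu/\mu'$ is rational. Since $J^\lambda\ne0$, we conclude that $J^\lambda$ is invertible and that its eigenvalues have rational ratios.

The ordered eigenvalues are continuous in $\lambda$, so the ratios are constant on the ball. There the eigenvalues are $\pm ik_j\|\lambda\|$, where the $k_j$ are positive integers and
\[
\|\lambda\|^2=-\tr(J^\lambda)^2\Big/\,2\sum k_j^2 .
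\]
This is a positive definite quadratic form. The polynomial identity $\det(w-J^\lambda)=\prod(w^2+k_j^2\|\lambda\|^2)$ extends from the ball to all $\lambda$.
\end{proof}

\begin{lemma}\label{sufficient}
On a commensurable quadric, the kernel \eqref{Nint} is the integral of a rational function over $[0,1]\times S^{m-1}$, and it is D-finite on $\{z\ne0\}$. The same is true of $\Gamma$ on $\{x\neq0\}$ in a commensurable Carnot group.
\end{lemma}

\begin{proof}
After a linear change of $t$, we may assume $\|\lambda\|=|\lambda|$. Put $r=e^{-s}$ and $\kappa=\sum k_j$. For $\omega\in S^{m-1}$, the Hermitian matrices $A^\omega$ and $B^\omega$ have their spectra in $\Z\cap[-\kappa,\kappa]$. By Lagrange interpolation, functions of these matrices are polynomials in $\omega$. In particular, $r^{\kappa+B^\omega}$ is a polynomial in $(r,\omega)$, and
\[
\det\Big(\frac{A^\omega}{\sinh sA^\omega}\Big)e^{-sB^\omega}=\frac{2^nk_1\cdots k_n\,r^{\kappa+B^\omega}}{(1-r)^nv(r)},
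\qquad v(r)=\prod_{j=1}^n\frac{1-r^{2k_j}}{1-r}.
\]
Likewise,
\[
f(r)=(1-r)v(r)\big(\langle A^\omega\coth(sA^\omega)z,z\rangle-i\omega\cdot t\big)
\]
is a polynomial in $(r,\omega,z,\bar z,t)$. Its real part is positive for $0\le r\le1$, $\omega\in S^{m-1}$ and $z\ne0$. Since $n+m-1\ge n$, the function $\Phi$ is a polynomial divided by $f^{n+m-1}$. Subtracting its value at $r=0$ cancels the pole of $dr/r$. Therefore
\[
N=\int_{S^{m-1}}\int_0^1\frac{\Psi}{(f(r)f(0))^{n+m-1}}\,dr\,d\omega
\]
for a matrix $\Psi$ of polynomials.

The measure $dr\,d\omega$ on $[0,1]\times S^{m-1}$ is holonomic on $\R^{1+m}$ by (D2). Indeed, it is annihilated by $r(1-r)\partial_r$, by $|\omega|^2-1$ and by the rotation fields. By (D3), its product with the integrand is holonomic on $\{z\neq0\}\times\R^{1+m}$. Integration in $(r,\omega)$ annihilates derivatives in these variables. By the second part of (D3), $N$ is holonomic on $\{z\neq0\}$, and hence D-finite there.

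For $\Gamma$, start from \eqref{cygan} in place of \eqref{mehler}. Up to constant factors, the computation is the same with $B^\omega=0$ and with $A^\omega$ replaced by $iJ^\omega$ in the quadratic form.
\end{proof}

\subsection{Proof of Theorem \ref{quadric}.}
If $M$ is commensurable, then Lemmas \ref{sufficient} and \ref{global} show that the kernel of the complex Green operator is holonomic on $M$. This proves that (1) implies (2), as well as the last assertion. Holonomic distributions are D-finite, so (2) implies (3). By \eqref{box} and Lemma \ref{necessary}, (3) implies (1). \qed

\subsection{Proof of Theorem \ref{carnot}.}
As above, (1) implies (2), and (2) implies (3).

Assume (3), and let $N$ be the given solution. By Lemma \ref{global}, for each $i$ there is a nonzero operator $Q=\sum a_j(x)\partial_{x_i}^j$ which annihilates $N$ near the origin. Since $\LL^2(N-\Gamma)=0$, the difference $N-\Gamma$ is smooth. Decompose $Q$ into parts which are homogeneous under the dilations, and let $Q_*$ be the part which raises homogeneity the least. Dilate the equation $QN=0$ toward the origin. Because $\Gamma$ has negative degree, the leading term gives $Q_*\Gamma=0$ off the origin. So $\Gamma$ is D-finite there, and Lemma \ref{global} gives (2).

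Next we show that (2) passes to each nonabelian quotient $G'$ by a graded ideal $\mathfrak h\subset[\g,\g]$. Use linear coordinates $(x,y)$ on $\g$ in which the quotient map is $(x,y)\mapsto x$. Folland's solution on $G'$ is $\Gamma'(x)=\int\Gamma(x,y)\,dy$. Since $\Gamma\ge0$ and $\Gamma'$ is locally integrable, the Fourier transform $\hat\Gamma(x,\eta)$ in $y$ is a continuous function of $\eta$ with values in $L^1_{\mathrm{loc}}$. It is holonomic, so for each $i$ it satisfies a nontrivial equation
\[
\sum_ja_j(x,\eta)\,\partial_{x_i}^j\hat\Gamma(x,\eta)=0 .
\]
By continuity this holds for every $\eta$. Restrict it to a line $\eta=\eps\eta_0$ on which it is nontrivial, divide by the largest power of $\eps$ common to the coefficients, and let $\eps\to0$. We obtain a nontrivial equation for $\Gamma'=\hat\Gamma(\cdot,0)$. By Lemma \ref{global}, $\Gamma'$ is holonomic.

Now assume (2). If $G$ has step two, Lemma \ref{necessary} gives (1). Suppose that the step is at least three. Divide by $V_4\oplus V_5\oplus\cdots$ and by a hyperplane of $V_3$. Then divide by the subspace of $V_2$ which commutes with $V_1$. The resulting group $G'$ has step three, satisfies (2), and has the first two properties in \eqref{star}.

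The quotient of $G'$ by its third layer also satisfies (2), so it is commensurable by Lemma \ref{necessary}. In particular, its operators $J^\lambda$ are invertible for $\lambda\ne0$. If $\lambda$ annihilates $[Y,V_1]$, then $J^\lambda Y=0$. Hence $\ad Y:V_1\to V_2$ is onto for $Y\ne0$, and $G'$ satisfies all of \eqref{star}. This contradicts Proposition \ref{step3}. \qed

\subsection{Proof of Theorem \ref{hyper}.}
If $M$ is commensurable, Lemma \ref{sufficient} expresses $N_L$ as the integral over $0\le r\le1$ of a rational function of $(r,z,\bar z,t)$. Partial fractions over the algebraic closure of $\C(z,\bar z,t)$ give (1).

Now suppose that $M$ is not commensurable and that an equation as in (2) holds. After reordering the $z_j$ and rescaling $t$, we may assume that $|\sigma_1|=1$ and that $\sigma_2$ is zero or irrational.

\emph{Step 1: a difference equation.} By \eqref{NL}, $N_L$ is real analytic on the dense connected set $\Omega=\{\sum|\sigma_j||z_j|^2>0\}$. On a ball in $\Omega$ where the equation holds, the coordinates and the functions $\partial_t^jN_L$ generate a field of finite transcendence degree. So finitely many of the $\partial_t^jN_L$ satisfy a nontrivial polynomial relation with constant coefficients. This relation holds on all of $\Omega$, and in particular on the line $z=e_1$. Set
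\[
g(s)=e^{-\beta s}\sinh^ns\prod_{j=1}^n\frac{\sigma_j}{\sinh\sigma_js},\qquad
f(u)=\int_\R\frac{e^{nu}g(s)\,ds}{\sinh^n(u-s)},\quad0<\Imm u<\pi .
\]
Since $\coth s-\coth u=\sinh(u-s)/(\sinh s\sinh u)$, for imaginary $u$ we have
\[
N_L(e_1,-i\coth u)=c\,e^{-nu}\sinh^n(u)\,f(u),\qquad c\ne0 .
\]

The kernel $e^{nu}/\sinh^n(u-s)$ has period $i\pi$ in $u$, and $g$ is holomorphic near $\R$. By deforming the contour, we continue $f$ across both edges of the strip. For real $u$, the difference $f(u+i\pi)-f(u)$ is a nonzero constant times the residue of the integrand at $s=u$. Thus
\begin{equation}\label{diffeq}
f(u+i\pi)-f(u)=R(u),\qquad R=e^{nu}Q(\partial_u)g,
\end{equation}
where $Q$ is a polynomial of degree $n-1$ with constant coefficients. This equation continues $f$ to a meromorphic function on $\C$.

Let $\gamma_1,\dots,\gamma_l$ be a basis of the additive group generated by the $\sigma_j$. This group contains $1$ and $\beta$. The field $\mathbb K=\C(u,e^{\gamma_1u},\dots,e^{\gamma_lu})$ contains $g$ and $R$. It is stable under $\partial_u$ and under the shift $\tau:u\mapsto u+i\pi$. The relation on the line $z=e_1$ shows that $f,f',\dots,f^{(r)}$ are algebraically dependent over $\mathbb K$ for some $r$.

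\emph{Step 2: telescoping.} This step is the classical argument of H\"older and Ostrowski; see \cite{HaSi08} for a general theory. Extend $\tau$ to $\mathbb K[T_0,\dots,T_r]$ by $\tau T_j=T_j+R^{(j)}$. By \eqref{diffeq}, $\tau$ preserves the ideal of relations among the $f^{(j)}$. Choose a nonzero monic relation $\Pi$ whose leading monomial is least in the graded lexicographic order. The leading terms cancel in $\tau\Pi-\Pi$, so $\tau\Pi=\Pi$.

The derivatives $\partial/\partial T_j$ commute with $\tau$. A suitable derivative of $\Pi$ is therefore a $\tau$-invariant polynomial $\sum c_jT_j-h$ of degree one. This means that
\begin{equation}\label{tele}
\sum_jc_jR^{(j)}=\tau h-h,\qquad \tau c_j=c_j,
\end{equation}
where $h,c_j\in\mathbb K$ and not all $c_j$ are zero.

\emph{Step 3: poles.} The generators of $\mathbb K$ are algebraically independent, so $\mathbb K$ is the function field of $X=\C\times(\C^*)^l$. We count poles along divisors of $X$, on which $\tau$ acts as a translation.

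If $\sigma_2=0$, let $\Delta$ be the divisor $\{u=0\}$. The function $g$ is a negative power of $u$ times a nonzero function on $(\C^*)^l$. So it has a pole along $\Delta$ and along no $\tau^k\Delta$ with $k\neq0$.

If $\sigma_2$ is irrational, let $\Delta$ be a component of $\{e^{2\sigma_2u}=1\}$. A character $e^{\gamma u}$ is constant on a translate of $\Delta$ only if $\gamma/\sigma_2$ is rational. Hence $\sinh u$ does not vanish identically on $\Delta$, and $g$ has a pole there. For $k\ne0$, the function $e^{2\sigma_2u}$ is constant on $\tau^k\Delta$, and its value is not a root of unity. So $\tau^k\Delta$ is not a component of $\{e^{2\sigma_ju}=1\}$ for any $\sigma_j\neq0$, and $g$ has no pole along it.

In both cases the divisors $\tau^k\Delta$ are distinct, and $\partial_u$, viewed as a vector field on $X$, is transverse to $\Delta$. Each differentiation raises the order of a pole along $\Delta$ by one. A nonzero $c_j$ has the same order along all of the infinitely many $\tau^k\Delta$, so that order is zero. The left side of \eqref{tele} therefore has a pole along exactly one of the $\tau^k\Delta$.

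If $h$ has no pole along these divisors, then neither does $\tau h-h$. Otherwise, consider the least and the greatest $k$ for which $h$ has a pole along $\tau^k\Delta$. They show that $\tau h-h$ has poles along at least two of the divisors. Either way we contradict \eqref{tele}, and (2) is proved. \qed

\end{document}
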